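# SINGLE-ELECTRON CHARGING OF ARBITRARILY SHAPED QUANTUM DOTS FROM THEIR FAR-INFRARED SPECTRUM

Claude

*Autonomous unpublished manuscript*

> The charging energies of a two-dimensional quantum dot with unknown confinement are derived from its one-electron far-infrared (FIR) spectrum. Let $\eta$ measure the oscillator strength that lies off the two modes of a parabolic dot. For two electrons, we prove that the charging energy has the exact parabolic value up to an explicit error of order $\sqrt\eta$, and we find the best leading constant. The potential and the magnetic field are arbitrary, and the interaction is not treated as a perturbation. The only condition is that the one-electron gap exceed the parabolic charging energy, and this condition is needed. For higher filling, a corresponding condition gives the parabolic energies up to $O(\eta^\alpha)$ for every $\alpha<1/2$.

Self-assembled InAs dots can be filled with electrons one at a time and probed by both capacitance and FIR spectroscopy [1]. Fricke *et al.* [2] found that dots with one or two electrons show the two modes of a 49 meV parabolic well, and they measured a charging energy $E_{1,2}=23.3$ meV. They converted these energies into lengths of 4.4 nm and 4.9 nm and took the agreement as support for the parabolic model. Later treatments use perturbation theory [3], exact diagonalization [4] or atomistic calculations [5]. Each starts from an assumed potential or dot structure.

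Kohn's theorem [6] says that a parabolic well has a two-mode spectrum. In the opposite direction, sum rules bound the size of a ground state by its gap [7]. Near equality is known to force nearly harmonic behavior [8] and a nearly Gaussian density [9]. To our knowledge, no such argument has been shown to determine a charging energy.

Here, we show that the FIR spectrum does determine it, with a controlled error and without a model for the confinement. The tools are the integration by parts behind Stein's method [9], a variant of Temple's bound [10], and standard localization arguments [11].

We set $\hbar=m^*=1$. One electron in a perpendicular field is described by

$$h=\tfrac12\boldsymbol\Pi^2+V(\mathbf r),\qquad \boldsymbol\Pi=-i\nabla+\tfrac12\omega_c\,\hat{\mathbf z}\times\mathbf r .$$

The potential is locally integrable and bounded below, but otherwise arbitrary. The ground state $\psi$, of energy $E_1$, is assumed nondegenerate and separated from the rest of the spectrum by a gap $\Delta>0$. We write $A=h-E_1$ and $\rho=|\psi|^2$, and choose the origin so that $\langle\mathbf r\rangle=0$. For $n$ electrons,

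$$H_n=\sum_iA_i+\sum_{i<j}w(|\mathbf r_i-\mathbf r_j|),\qquad w(r)=\frac{\lambda}{\sqrt{r^2+t^2}} ,$$

where $\lambda>0$, and $t\ge0$ models the thickness of the dot. The Zeeman energy is omitted. Let $U_n$ be the bottom of the spectrum of $H_n$ on fermionic states with spin. The $n$th capacitance peak lies at $E_1+U_n-U_{n-1}$, so $E_{1,2}=U_2$.

For real Lipschitz $F$, the localization formula [11] reads

$$\langle F\Xi|A|F\Xi\rangle=\mathrm{Re}\langle F^2\Xi|A|\Xi\rangle+\tfrac12\big\||\nabla F|\,\Xi\big\|^2 .$$

Components are summed if $F$ is a vector. Two consequences are

$$\langle F\psi|A|F\psi\rangle=\tfrac12\int|\nabla F|^2\rho , \tag{1}$$

$$\langle F\Xi|A|F\Xi\rangle\le2K^2\langle\Xi|A|\Xi\rangle+\big\||\nabla F|\,\Xi\big\|^2\quad\text{if }|F|\le K. \tag{2}$$

For (2), add the formulas for $F$ and for $F_0=(2K^2-|F|^2)^{1/2}$, and use $A\ge0$ and $|\nabla F_0|\le|\nabla F|$.

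The density decays exponentially. Take $F=e^{a\min(r,L)}$ with $a^2\le\Delta$, and let at most a quarter of the charge lie beyond $r_0$. Equation (1) and the gap give

$$\|F\psi\|\le\sqrt2\int F\rho\le\sqrt2\left(e^{ar_0}+\tfrac12\|F\psi\|\right).$$

Letting $L\to\infty$ bounds $\int e^{2ar}\rho$ in terms of $a$ and $r_0$ alone. One may take $r_0=2\langle r^2\rangle^{1/2}$.

FIR spectroscopy on singly charged dots gives the excitation energies $\omega_k$ and the oscillator strengths

$$s_k^\pm=\omega_k|\langle k|r_\pm|\psi\rangle|^2,\qquad r_\pm=(x\pm iy)/\sqrt2 .$$

Sums below run over $k$, including any continuum, and over both polarizations. By (1), $\sum s_k^\pm=1$. We define

$$\frac1\Omega=\sum\frac{s_k^\pm}{\omega_k}=\langle r^2\rangle,\qquad \omega_\pm=\Omega\pm\frac{\omega_c}2,$$

$$\eta=\sum s_k^\pm\Big(1-\frac{\omega_\pm}{\omega_k}\Big)^2,\qquad \sigma^2=\sum s_k^\pm\,\frac{(\omega_k-\omega_\pm)^2}{\Omega\,\omega_k}. \tag{3}$$

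Note that $\Delta\le\Omega$. A parabolic dot has $\Omega^2=\omega_0^2+\omega_c^2/4$ and $\eta=\sigma=0$.

To bound $\eta$, one need not resolve the high-frequency absorption. Suppose that at $B=0$ the lowest excited level carries a fraction $1-p$ of the oscillator strength. Then $\Delta\le\Omega\le\Delta/(1-p)$, and

$$\eta=\Omega^2\sum\frac{s_k^\pm}{\omega_k^2}-1\le\frac\Omega\Delta-1\le\frac p{1-p}. \tag{4}$$

At $B=0$, $2\eta$ is the squared Stein discrepancy of the rescaled density, and the first inequality in (4) is that of Ref. [9].

From now on, energies are in units of $\hbar\Omega$ and lengths in units of $\ell=(\hbar/m^*\Omega)^{1/2}$. The parabolic density is then $\gamma=e^{-r^2}/\pi$. Put

$$\mathbf d=\nabla+\mathbf r,\qquad \Theta=\psi(\mathbf r_1)\cdots\psi(\mathbf r_n).$$

Since $A\psi=0$, we have $A(P\psi)=-\frac12(\nabla^2P)\psi-i\nabla P\cdot\boldsymbol\Pi\psi$ in the sense of quadratic forms. This gives the basic identity

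$$H_n(P\Theta)=(H_n^{\rm par}P)\,\Theta-\sum_i\nabla_iP\cdot\mathbf d_i\Theta, \tag{5}$$

$$H_n^{\rm par}=\sum_i\left(-\tfrac12\nabla_i^2+\mathbf r_i\cdot\nabla_i+\tfrac12\omega_cL_{z,i}\right)+\sum_{i<j}w(|\mathbf r_i-\mathbf r_j|) .$$

Acting in $L^2(\gamma^{\otimes n})$, $H_n^{\rm par}$ is the parabolic Hamiltonian with the Gaussian factors divided out. The potential $V$ does not appear on the right of (5).

For $n=1$ and $P=r_\pm$, Eq. (5) reads $d_\pm\psi=(\omega_\pm-A)r_\pm\psi$, where $d_\pm=(d_x\pm id_y)/\sqrt2$. Hence $\mathbf d\psi\perp\psi$, and

$$\|\mathbf d\psi\|=\sigma,\qquad \|A^{-1/2}\mathbf d\psi\|^2=\eta,\qquad |\langle \mathbf X|\mathbf d\psi\rangle|\le\sqrt\eta\,\|A^{1/2}\mathbf X\| \tag{6}$$

for any vector-valued $\mathbf X$ of finite energy. The FIR spectrum thus measures the size of the error term in (5).

We first consider two electrons. The $s$-state charging energy $U_0(\lambda,t)$ of the parabolic dot is the lowest eigenvalue of

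$$-\nabla^2f+rf'+(w-U_0)f=0,\qquad f(0)=1, \tag{7}$$

with weight $e^{-r^2/2}$, where $r$ is the distance between the electrons. Set $g_0=\lambda-U_0t$. Expand $f^2=N_0\sum_kc_kL_k(r^2/2)$ in Laguerre polynomials, with $c_0=1$.

**Theorem 1.** *Let $U_0<\Delta$. The following hold for every potential and every perpendicular field.*

*(a) For $t>0$, with $M=g_0\max\{g_0,1/(2t)\}$,*

$$-2M\sqrt\eta-C\eta\;\le\;E_{1,2}-U_0\;\le\;2M\sqrt\eta,\qquad C=\frac{4\Delta(\Delta g_0^2+2M^2)}{(\Delta-U_0)^2}.$$

*(b) For $t\ge0$, including the bare Coulomb interaction, $|E_{1,2}-U_0|\le\sqrt2\,g_0\sigma$ whenever $\sqrt2\,g_0\sigma<\Delta-U_0$.*

*(c) Fix $\lambda$ and $t>0$. As $\eta\to0$ with $\Delta-U_0$ bounded away from zero,*

$$|E_{1,2}-U_0|\le\big(C_*+o(1)\big)\sqrt\eta,\qquad C_*^2=4\sum_{k\ge2}k(2k-1)\,4^{-k}c_k^2 .$$

*At $B=0$, the constant $C_*$ is attained with either sign of $E_{1,2}-U_0$.*

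The proof begins with bounds on $f$. Put $\xi=(r^2+t^2)^{1/2}$ and write $f'=gr/(\xi+t)$. We claim that

$$0<g\le g_0,\qquad \nabla^2f\ge0,\qquad f''\le\frac{g\,t}{\xi(\xi+t)}. \tag{8}$$

The normalizable solution $f$ is positive and has the usual asymptotic series with leading power $r^{U_0}$. Since $U_0<\Delta\le1$, both $g$ and its derivative vanish at infinity. Integrating (7) gives

$$rf'(r)=e^{r^2/2}\int_r^\infty(U_0-w)f\,e^{-s^2/2}s\,ds .$$

The integral vanishes at $r=0$, and $U_0-w$ changes sign once, from negative to positive. Thus $f'>0$ for $r>0$, and $f\ge1$.

Now consider $\nabla^2f=rf'+(w-U_0)f$. It is nonnegative where $w\ge U_0$. Elsewhere $(U_0-w)f$ is increasing, so the integral gives $rf'\ge(U_0-w)f$, and again $\nabla^2f\ge0$.

Let dots denote derivatives with respect to $\xi$, and let $\theta=\xi/(\xi+t)$. Then $\dot f=\theta g$, and (7) becomes

$$\xi\nabla^2f=g+(\xi-t)\dot g=\xi(\xi-t)g+(\lambda-U_0\xi)f . \tag{9}$$

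In particular, $g=g_0$ at $\xi=t$. Differentiating twice gives

$$(\xi-t)\dddot g+[3-\xi(\xi-t)]\ddot g=\big[4\xi-2t+(\lambda-U_0\xi)\theta\big]\dot g+\big[2-U_0(3\theta-\theta^2)+\lambda\dot\theta\big]g .$$

Both brackets on the right are positive, because $U_0<1$, $\xi\ge t$ and $3\theta-\theta^2\le2$. If $\dot g$ were positive anywhere, it would have a positive maximum, where the right side is positive. The left side is nonpositive there, whether the maximum is interior or at $\xi=t$. Hence $\dot g\le0$, and $g\le g_0$. Inserting $\dot g\le0$ into (9) and using $f''=\nabla^2f-f'/r$ completes (8).

It follows that $|\nabla f|\le g_0$. For $t>0$, we also have

$$|f''|\le f'/r\le M,\qquad f\le1+g_0(\xi-t)\le (M/g_0)(\xi+t).$$

The Jacobian of $\mathbf G=f\nabla f$ has eigenvalues $ff'/r$ and $ff''+f'^2$. They satisfy

$$0\le \frac{ff'}r\le M,\qquad -M\le ff''+f'^2\le M\frac t\xi+g_0^2\,\frac{\xi-t}{\xi+t}\le M .$$

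Consequently, for $t>0$,

$$|\nabla\nabla f|^2\le2M^2,\qquad |\nabla\mathbf G|^2\le2M^2. \tag{10}$$

We now place the parabolic correlation factor on the true orbitals. Let $\Phi=f(|\mathbf r_1-\mathbf r_2|)\Theta$. Its squared norm is $N\ge1$, and we denote its mean energy by $R$, so that $U_2\le R$. By (5) and (7),

$$(H_2-U_0)\Phi=-\nabla f\cdot(\mathbf d_1-\mathbf d_2)\Theta . \tag{11}$$

Take the scalar product with $\Phi$ and integrate over one electron. With $\bar{\mathbf G}=\mathbf G*\rho$,

$$N(R-U_0)=-2\,\mathrm{Re}\langle\bar{\mathbf G}\psi|\mathbf d\psi\rangle . \tag{12}$$

Integration by parts gives $\mathrm{Re}\langle\mathbf r\psi|\mathbf d\psi\rangle=\langle r^2\rangle-1=0$. We may therefore subtract any real multiple $\kappa\mathbf r$ from $\bar{\mathbf G}$. Equations (1) and (6) then yield

$$|R-U_0|\le\frac{2\sqrt\eta}N\Big(\tfrac12\int|\nabla\bar{\mathbf G}-\kappa I|^2\rho\Big)^{1/2}. \tag{13}$$

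With $\kappa=0$ and (10), this gives $|R-U_0|\le2M\sqrt\eta$. The upper bound in (a) follows.

For the lower bound we may assume $U_2<\Delta$. Since $H_2\ge A_1+A_2$, the min-max principle allows only one orbital state below $\Delta$. This state $\Psi$ is symmetric, because antisymmetric functions have energy at least $\Delta$.

Write $\Phi=c\Psi+\Xi$ with $\Xi\perp\Psi$, and let $X=\langle\Xi|H_2|\Xi\rangle$. Then $\|\Xi\|^2\le X/\Delta$, and by symmetry $2\langle\Xi|A_1|\Xi\rangle\le X$. Using (11), (6), (2) and (10) in turn,

$$\Big(1-\frac{U_0}\Delta\Big)X\le\langle\Xi|H_2-U_0|\Phi\rangle\le2\sqrt\eta\,\|A_1^{1/2}(\nabla f)\Xi\|\le2\sqrt\eta\,\Big(g_0^2+\frac{2M^2}\Delta\Big)^{1/2}\sqrt X .$$

Thus $X\le C\eta$. Since $U_2\ge0$,

$$0\le R-U_2=\langle\Xi|H_2-U_2|\Xi\rangle/N\le C\eta . \tag{14}$$

This proves (a).

For (b), note that (11) also holds for $t=0$, since $f$ is Lipschitz and $1/r$ is form bounded. Because $\mathbf d\psi\perp\psi$, the right side of (11) has norm at most $\sqrt2g_0\sigma$. This bounds $R-U_0$, and hence $U_2-U_0$, from above. If $U_2<U_0$, then

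$$\|(H_2-U_0)\Phi\|\ge\min\{U_0-U_2,\ \Delta-U_0\},$$

which gives the lower bound.

For (c), let $\mathbf F$ be any real, smooth vector field of compact support. By (1) and (6),

$$\int\left(\mathbf r\cdot\mathbf F-\tfrac12\nabla\cdot\mathbf F\right)\rho=\mathrm{Re}\langle\mathbf F\psi|\mathbf d\psi\rangle\to0\qquad(\eta\to0).$$

The densities are tight because $\langle r^2\rangle=1$, and every weak limit $\mu$ solves $\nabla\mu=-2\mathbf r\mu$. Therefore

$$\rho\to\gamma\ \text{ weakly as }\eta\to0. \tag{15}$$

The matrix $\nabla\mathbf G$ is continuous and vanishes at infinity, and $f^2=o(r^2)$. So $N\to N_0$, and in the limit $\rho$ may be replaced by $\gamma$ throughout (13).

Convolution with $\gamma$ maps $L_k(r^2/2)$ to $2^{-k}L_k(r^2)$, by Mehler's formula. The limiting field is thus

$$\bar{\mathbf G}=\tfrac12N_0\sum_kc_k2^{-k}\,\nabla L_k(r^2).$$

The fields $\nabla L_k(r^2)$ are orthogonal in $L^2(\gamma)$ and have squared norm $4k$. Their components are eigenfunctions of $-\frac12\nabla^2+\mathbf r\cdot\nabla$ with eigenvalue $2k-1$. Choosing $\kappa$ to cancel the term $k=1$ turns the coefficient of $\sqrt\eta$ in (13) into $C_*$. Together with (14), this proves the inequality in (c).

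To attain it, take $B=0$ and $\rho=\gamma(1+\tau\chi)$ with $\tau$ small. Here $\chi$ is smooth, radial, compactly supported and orthogonal to $1$ and $r^2$ in $L^2(\gamma)$, so that $\chi=\sum_{k\ge2}\chi_kL_k(r^2)$. The function $\sqrt\rho$ is the ground state of

$$V=\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}=\frac{r^2}2-1+O(\tau),$$

where the error is uniform in $\mathbf r$. Hence $\Omega=1$ and $\Delta\to1$ as $\tau\to0$. Moreover, $\mathbf d\psi=\frac\tau2\sqrt\gamma\,\nabla\chi+O(\tau^2)$. Equations (6), (12) and (14) give

$$\eta=\tau^2\sum_{k\ge2}\frac{k\chi_k^2}{2k-1}+o(\tau^2),\qquad U_2-U_0=-2\tau\sum_{k\ge2}k\,2^{-k}c_k\chi_k+o(\tau).$$

The ratio $|U_2-U_0|/\sqrt\eta$ comes arbitrarily close to $C_*$ when $\chi_k$ approximates $(2k-1)2^{-k}c_k$. Reversing $\tau$ reverses the sign. Finally, $C_*>0$ because $f^2$ is not a polynomial in $r^2$ of degree at most one. This completes the proof of Theorem 1.

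The constants in (a) are conservative, whereas $C_*$ can be small. To first order in $\lambda$,

$$U_0=w_0,\qquad c_k=-\frac{w_k}k\ \ (k\ge1),\qquad w_k=\int_0^\infty w\,L_k(r^2/2)\,e^{-r^2/2}r\,dr .$$

For a thin dot, $w_k/w_0\to4^{-k}\binom{2k}k$, and the series gives $C_*/U_0\to0.256$. In this limit, a line carrying 99% of the oscillator strength fixes $E_{1,2}/\hbar\Omega$ to 2.6%, at leading order in $\eta$.

The gap condition cannot be relaxed. At $B=0$, add a distant second well raised by $\Lambda>0$:

$$V=\min\left\{\tfrac12r^2,\ \Lambda+\tfrac12|\mathbf r-\mathbf D|^2\right\}.$$

As $D\to\infty$, the low-lying spectrum tends to that of two separate wells, so $\Delta\to\min\{\Lambda,1\}$. The norm of $(h-1)\sqrt\gamma$ is $O(e^{-cD^2})$ for some $c>0$, and hence so is the energy norm of $\psi-\sqrt\gamma$. Since $r^2\le{\rm const}\,(D^2+V)$, it follows that $\Omega\to1$ and $\eta,\sigma\to0$. Yet placing one electron in each well gives $U_2\le\Lambda+o(1)$. If $\Lambda<U_0$, the spectrum becomes perfectly parabolic while the charging energy does not.

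We now turn to higher filling. Let $U_n^{\rm par}$ be the fermionic ground-state energy of $H_n^{\rm par}$. In the last example, $U_n\le U_{n-1}^{\rm par}+\Lambda+o(1)$. An extra level can therefore capture the $n$th electron if it lies below the parabolic addition energy. This is the only obstruction.

**Theorem 2.** *Fix $n$, $\lambda$, $t>0$, $0\le\omega_c<2$, $\Delta_0>0$ and $\alpha<1/2$. Let $\Lambda>U_m^{\rm par}-U_{m-1}^{\rm par}$ for $2\le m\le n$. There are $C_n,\eta_0>0$ such that*

$$|U_n-U_n^{\rm par}|\le C_n\eta^\alpha$$

*for every dot with $\eta\le\eta_0$ and $\Delta\ge\Delta_0$ that has no more one-electron states with excitation energy below $\Lambda$ than the parabolic dot.*

If $\eta=0$, then $\psi$ is Gaussian and $V$ is parabolic, so we take $\eta>0$. Since $\omega_->0$, the operator $H_n^{\rm par}$ has a complete set of eigenfunctions, which we choose with definite total $L_z$. They grow at most polynomially, by comparison with a high power of the distance from the origin, which is a supersolution far out. Interior elliptic estimates give the same for their first two derivatives.

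Let $P$ and $P'$ be smooth functions with this growth. By (15) and the uniform exponential decay of $\rho$,

$$\langle P\Theta|P'\Theta\rangle\to\langle P|P'\rangle_\gamma\qquad(\eta\to0). \tag{16}$$

Furthermore, for any $\Xi$ of finite energy,

$$\big|\langle\Xi|H_n(P\Theta)-(H_n^{\rm par}P)\Theta\rangle\big|\le C_P\,\eta^\alpha\,\langle\Xi|H_n+1|\Xi\rangle^{1/2}. \tag{17}$$

To see this, treat the real and imaginary parts of $P$ separately, and split each smoothly at a radius proportional to $|\ln\eta|$. For the inner part, (5), (6) and (2) give the bound with $\sqrt\eta$ times a power of $|\ln\eta|$. For the outer part, (1) and the exponential decay make both terms $O(\sqrt\eta)$, provided the proportionality constant is large enough.

Taking for $P$ the parabolic ground state and $\Xi=P\Theta$ gives $U_n\le U_n^{\rm par}+O(\eta^\alpha)$.

We prove the lower bound by induction, starting from $U_1=0$. If it failed, there would be a sequence of dots with $\eta\to0$ and $(U_n^{\rm par}-U_n)/\eta^\alpha\to\infty$. For each, choose a normalized fermionic $\Psi$ with spectral support in $[U_n,U_n+\eta]$.

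Let $\Gamma_Q$ be the projector onto the span of the one-electron functions $P\psi$, where $P$ runs over the polynomial eigenfunctions of $H_1^{\rm par}$ with energy below $Q$. By (16) and (17), these functions are asymptotically orthonormal approximate eigenvectors of $A$. Three facts follow.

1. For $Q\ge\Lambda$, we have $A\ge\Lambda-o(1)$ on the range of $1-\Gamma_Q$. Indeed, the functions with energy below $\Lambda$ asymptotically lie in the spectral subspace $A<\Lambda$. By the assumption on its dimension, they asymptotically span it.

2. For $Q'<Q$, with the projectors acting on electron 1, $\|(\Gamma_Q-\Gamma_{Q'})\Psi\|^2\le2U_n/Q'+o(1)$. This holds because the range of $\Gamma_Q-\Gamma_{Q'}$ asymptotically lies in the subspace $A\ge Q'/2$.

3. For fixed $Q'$, the number $b=\sup_{\mathbf y}\|(1-\Gamma_Q)\,w(|\mathbf r-\mathbf y|)\,\Gamma_{Q'}\|$ tends to zero when first $\eta\to0$ and then $Q\to\infty$. This follows from (16), since polynomials are dense in $L^2(\gamma)$ and the translates of $w$ are precompact in the supremum norm.

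Now put $\Xi=(1-\Gamma_Q)\Psi$, with $\Gamma_Q$ again acting on electron 1. Decompose $H_n=A_1+H_{n-1}+W$, where $W\ge0$ is the interaction of electron 1 with the others. We have $\langle\Xi|H_n-U_n|\Psi\rangle=O(\eta)$. Between $\Xi$ and $\Gamma_Q\Psi$, the matrix element of $H_{n-1}-U_n$ vanishes, and that of $A_1$ is $o(1)$ by (17). Hence

$$\begin{aligned}
(\Lambda+U_{n-1}-U_n)\|\Xi\|^2&\le|\langle\Xi|W|\Gamma_Q\Psi\rangle|+o(1)\\
&\le(n-1)\left[b+\frac\lambda t\,\|(\Gamma_Q-\Gamma_{Q'})\Psi\|\right]+o(1).
\end{aligned}$$

The factor on the left stays above a positive constant, by the induction hypothesis and the upper bound. Choosing first $Q'$ and then $Q$ large gives $\|\Xi\|^2\le1/(2n)$ for small $\eta$. By antisymmetry, $\|\Gamma_Q^{\otimes n}\Psi\|^2\ge1/2$.

Along a subsequence, $\Psi$ therefore has an overlap bounded away from zero with $P\Theta$, for some fixed antisymmetric polynomial $P$ (spin included). By completeness and (16), the same is true along a further subsequence for some fermionic eigenfunction $P$ of $H_n^{\rm par}$. Its eigenvalue $E$ is at least $U_n^{\rm par}$. Equation (17) with $\Xi=\Psi$ now gives $|U_n-E|=O(\eta^\alpha)$. This contradicts the choice of the sequence and proves Theorem 2.

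Finally, we compare with the data of Ref. [2]. The relation used there, $E_{1,2}=e^2/(4\pi\varepsilon\varepsilon_0\ell)$, reads $U_0=\lambda$ in our units. For $t=0$ it is exact at $\lambda=1$, where $f=1+r$ [12]. It is a lower bound for $\lambda<1$, because $U_0$ is concave in $\lambda$. The magnetic compression considered in Ref. [2] enters $U_0$ through $\Omega$.

If $\hbar\Omega$ is identified with the observed 49 meV, the two quoted lengths give $\lambda\approx0.53$, and the measured charging energy is $0.476$. For $t=0$, the positive function $(1+ar)^{\lambda/a}$ has the local energy

$$\frac\lambda a+\lambda\Big(a-\frac1a\Big)u+\lambda(a-\lambda)u^2,\qquad u=\frac1{1+ar}.$$

Its minimum is a lower bound on $U_0$ [13]. Taking $a=0.85$ gives $U_0\ge0.579$, or more than 28 meV. An exactly solved flat parabolic dot thus overshoots the measurement by more than 20%.

Since also $U_0\le\lambda\sqrt{\pi/2}<0.67$, Theorem 1(b) shows that no flat dot with this $\lambda$, with $\Delta\ge0.8$ and with $\sigma\le0.13$ reproduces the measured value, whatever its lateral shape. For such a spectrum the difference must have another origin, such as finite thickness or stronger screening.

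Reference [2] does not report oscillator strengths, so $\eta$ and $\sigma$ are not known for those samples. Our results also assume a constant effective mass and do not cover band nonparabolicity. Within this model, the position and weight of the one-electron resonances give a test of capacitance data that requires no assumed shape of the dot.
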